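# Flutter Suppression up to and beyond Divergence in Two Nonlinear Airfoils with On-Off Delayed Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude death (AD) has been proposed as a means of suppressing flutter in coupled airfoils, on the evidence of simulations at selected airspeeds. In this study, we determine the airspeeds at which it can be achieved. We consider two identical pitch-plunge airfoils with Wagner aerodynamics and hardening pitch stiffness, joined by a mixture of instantaneous and delayed pitch coupling. We prove that continuous coupling can produce AD if and only if the airspeed does not exceed the divergence speed, whereas intermittent mixed coupling can produce it at every airspeed. One fixed coupling serves any compact speed range on either side of divergence, and the interval of successful coupling strengths can be made arbitrarily long. Up to divergence, the basin of attraction can be made to contain any bounded set of initial states. Beyond divergence, switching makes the mean pitch drift against a steady moment, which reverses the static instability. We also show that a previously reported AD state is unstable to anti-phase disturbances.

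## Nomenclature

| Symbol | Meaning |
|---|---|
| $\alpha_i,\ \xi_i$ | pitch angle and plunge deflection of airfoil $i$ |
| $\alpha_\pm$ | in-phase and anti-phase pitch, $(\alpha_1\pm\alpha_2)/2$ |
| $\mu,\ r_\alpha,\ \overline\omega$ | mass ratio, radius of gyration, frequency ratio |
| $a_h,\ x_\alpha$ | elastic axis position and center of mass offset |
| $\zeta_\xi,\ \zeta_\alpha$ | damping ratios |
| $\gamma_1,\ \beta_1,\ \beta_3$ | plunge, linear pitch and cubic pitch stiffness |
| $U,\ U_D$ | non-dimensional airspeed and divergence speed |
| $m,\ k$ | effective pitch inertia and static pitch stiffness |
| $K,\ \varrho,\ \tau$ | coupling strength, delayed fraction, time delay |
| $T,\ \theta$ | on-off period and on-off ratio |
| $\kappa$ | scaled coupling strength, $K\tau^2/m$ |
| $\bar\nu$ | mobility of the in-phase motion |

## I. Introduction

Two aeroelastic instabilities limit the speed of a lifting surface. Flutter is oscillatory and leads to limit cycles when the structure is nonlinear. Divergence is static and occurs when the aerodynamic moment overcomes the torsional stiffness [1]. On an aircraft with several lifting surfaces, the connection between them is a possible means of removing both.

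Active suppression for a single wing has a long history [2]. It includes nonlinear designs that regulate pitch and rely on the stability of the remaining plunge motion [3], and recent data-driven controllers [4]. These methods give each wing its own control law. A prescribed connection between two wings offers much less freedom, because the same few parameters must stabilize both their in-phase and their anti-phase motion.

Amplitude death (AD) is the stabilization of a common equilibrium by coupling, and a time delay can induce it in identical oscillators [5]. Raaj et al. [6] and Raj et al. [7] observed it in simulations of coupled airfoils. Continuous diffusive delay coupling is, however, subject to the odd-number limitation: it cannot stabilize an equilibrium with an odd number of positive real eigenvalues [8]. Cepeda-Gomez [9] proved a corresponding obstruction for pitch divergence of rotor blades under delayed feedback.

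Mixed coupling [10] and intermittent coupling [11] both enlarge the AD regions of model oscillators. The closest work to ours is that of Liu et al. [12], who combined the two for a pair of airfoils. Their simulations, at the single airspeed $U=12$ and with identical initial states, showed longer intervals of coupling strength with decaying response. This leaves open which airspeeds can be reached, whether the decay survives unequal disturbances, and whether switching can do anything that continuous coupling cannot. We answer these questions for the same family of couplings.

Several of our tools are known. A short delay can replace derivative feedback in minimum-phase systems [13], and strong coupling with short delay gives AD in certain networks [14]. Switching a delayed feedback off for longer than the delay makes the period map finite-dimensional; this is the act-and-wait idea [15]. Periodic gains can evade the odd-number limitation in the control of a single system [16–18]. Negative mobility reverses the stability of mechanical equilibria, as studied recently for particles in [19]. The new step here is to produce negative mobility with a nonnegative on-off gain on one position variable while also stabilizing the anti-phase motion. We then carry this property over to the full nonlinear aeroelastic system.

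Section II describes the coupling and the airfoils. Section III states the main theorem and proves it for the four coupling scenarios of [12]. Section IV concludes.

## II. Model

### A. Intermittent coupling

The connection is switched by

$$
\chi(t)=\begin{cases}1,& nT\le t<(n+\theta)T,\\ 0,&(n+\theta)T\le t<(n+1)T,\end{cases}\qquad n\in\mathbb Z. \tag{1}
$$

Continuous coupling corresponds to $\theta=1$.

We measure time $t$ in units of the inverse natural pitch frequency, so fixed values of $K,\varrho,\tau,T,\theta$ describe the same device at all airspeeds. The time variable of [12] is $Ut$. The delay and period there are therefore $U\tau$ and $UT$, and $K$ is unchanged.

### B. Coupled pitch-plunge airfoils

For $i=1,2$, the standard equations [1] are

$$
c_0\ddot\xi_i+c_1\ddot\alpha_i+2\zeta_\xi\overline\omega\dot\xi_i+\frac U\mu\dot\alpha_i+\overline\omega^2\gamma_1\xi_i+\frac{2U}\mu Q_i=0, \tag{2a}
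$$

$$
d_0\ddot\xi_i+d_1\ddot\alpha_i+d_2\dot\alpha_i+\beta_1\alpha_i+\beta_3\alpha_i^3-\frac{(1+2a_h)U}{\mu r_\alpha^2}Q_i=u_i. \tag{2b}
$$

The coefficients $c_0,c_1,d_0,d_1,d_2$ are listed in Appendix A. The circulatory term is

$$
Q_i=\tfrac12v_i+\sum_{j=1}^2\psi_j\varepsilon_jUq_{ij},\qquad \dot q_{ij}=-\varepsilon_jUq_{ij}+v_i,\qquad v_i=U\alpha_i+\dot\xi_i+(\tfrac12-a_h)\dot\alpha_i,
$$

with the Wagner constants $\psi_1=0.165$, $\psi_2=0.335$, $\varepsilon_1=0.0455$ and $\varepsilon_2=0.3$.

We assume $\mu,\overline\omega,\gamma_1,\beta_1,\beta_3>0$, $\zeta_\xi,\zeta_\alpha\ge0$ and $r_\alpha>|x_\alpha|$. The parameters are otherwise arbitrary. The *reference airfoil* is the one simulated in [12]:

$$
\mu=555,\quad r_\alpha=0.707,\quad x_\alpha=0.29,\quad a_h=-0.5,\quad \overline\omega=0.99,
$$
$$
\gamma_1=\beta_1=1,\quad \beta_3=3,\quad \zeta_\xi=0.05,\quad \zeta_\alpha=0.03.
$$

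Its flutter speed is reported there as about $9.9$.

The coupling moment is that of [12],

$$
u_1=-K\chi(t)\big[\alpha_1-(1-\varrho)\alpha_2-\varrho\,\alpha_2(t-\tau)\big], \tag{3}
$$

and $u_2$ is obtained by exchanging the indices. With $u_\pm=(u_1\pm u_2)/2$, we have

$$
u_+=-K\varrho\chi\,[\alpha_+-\alpha_+(t-\tau)],\qquad u_-=-K\chi\,[(2-\varrho)\alpha_-+\varrho\,\alpha_-(t-\tau)]. \tag{4}
$$

Appendix A gives a linear change of variables that turns Eq. (2) into

$$
\dot{\boldsymbol x}_i=A\boldsymbol x_i+\boldsymbol b\alpha_i,\qquad m\ddot\alpha_i+\delta\dot\alpha_i+\boldsymbol\ell^{\mathrm T}\boldsymbol x_i+k_0\alpha_i+\beta_3\alpha_i^3=u_i, \tag{5}
$$

with $\boldsymbol x_i\in\mathbb R^4$. The inertia $m=d_1-c_1d_0/c_0$ is positive and independent of $U$. The other coefficients are continuous in $U$.

## III. Results and Discussion

We address three problems: (i) the airspeeds at which AD is possible; (ii) the coupling strengths that produce it; (iii) the disturbances from which the airfoils return to rest. As in [12], we distinguish continuous purely delayed coupling (Case I), continuous mixed coupling (Case II), intermittent purely delayed coupling (Case III) and intermittent mixed coupling (Case IV). No simulations are used.

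### A. Setup and main result

An initial state consists of $\boldsymbol x_i(0)$, $\dot\alpha_i(0)$ and continuous pitch histories on $[-\tau,0]$. We say that **AD occurs** if the zero solution of the two-airfoil system is asymptotically stable with respect to all small initial states.

An initial state has *size at most $R$* if $|\boldsymbol x_i(0)|$, $|\dot\alpha_i(0)|$, the pitch histories and their Lipschitz constants are all bounded by $R$. The constant histories used in [12] are of this kind.

The static stiffness and the divergence speed are

$$
k=\beta_1-\frac{(1+2a_h)U^2}{\mu r_\alpha^2},\qquad U_D=r_\alpha\sqrt{\frac{\mu\beta_1}{1+2a_h}},
$$

with $U_D=\infty$ when $a_h\le-1/2$. For $U>U_D$, put $\alpha_D=\sqrt{-k/\beta_3}$.

**Table 1. Coupling designs.**

| Design | Case | $\varrho$ | $T$ | $\theta$ | $\kappa=K\tau^2/m$ | Speed range |
|---|---|---|---|---|---|---|
| 1 | II | $1/4$ | any | $1$ | $[7,19]$ | $U\le U_D$ |
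| 2 | III | $1$ | $2\tau$ | $9/20$ | $[50,51]$ | $U\le U_D$ |
| 3 | IV | $9/25$ | $3\tau$ | $3/10$ | $[30,31]$ | $U\le U_D$ |
| 4 | IV | $9/25$ | $2\tau$ | $9/20$ | $[30,31]$ | $U>U_D$ |

**Theorem 1.**

(a) *If $U>U_D$, no continuous coupling of the form (3) produces AD.*

(b) *Choose a design from Table 1, a compact set $J$ of positive airspeeds in its speed range, and $R>0$. For Design 4, also choose $R_0<\min_J\alpha_D$. Then there is $\tau_0>0$ such that the following statements hold for all $0<\tau\le\tau_0$, all $\kappa$ in the listed interval and all $U\in J$:*

- *AD occurs, and it is exponential if $U\ne U_D$.*
- *Every solution with initial state of size at most $R$ tends to zero, provided in Design 4 that $|\alpha_+(0)|\le R_0$.*

Thus continuous coupling can produce AD exactly when $U\le U_D$, and intermittent mixed coupling can produce it at every $U>0$. The reference airfoil has $U_D=\infty$, so each of Designs 1–3 removes its flutter on any compact speed range.

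The guaranteed interval of $K$ has length $12m/\tau^2$ in Design 1 and $m/\tau^2$ in the others. It becomes arbitrarily long at fixed $\varrho$ and $\theta$.

The restriction on $R_0$ is sharp. For $U>U_D$, the states $\alpha_1=\alpha_2=\pm\alpha_D$ are equilibria under every coupling (3).

### B. Behavior of the uncoupled airfoil

**Lemma 1.** *For every $U>0$, all eigenvalues of $A$ have negative real part. With $\boldsymbol X=-A^{-1}\boldsymbol b$, we have $k_0+\boldsymbol\ell^{\mathrm T}\boldsymbol X=k$.*

*Proof.* We omit the index $i$. The equation $\dot{\boldsymbol x}=A\boldsymbol x$ is Eq. (2a) together with the lag equations, at $\alpha\equiv0$. Along its solutions,

$$
\frac{d}{dt}\Big[\frac{c_0}2\dot\xi^2+\frac{\overline\omega^2\gamma_1}2\xi^2+\frac{U^2}\mu\sum_j\psi_j\varepsilon_jq_j^2\Big]
=-\Big(2\zeta_\xi\overline\omega+\frac U\mu\Big)\dot\xi^2-\frac{2U^3}\mu\sum_j\psi_j\varepsilon_j^2q_j^2 .
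$$

The right side vanishes identically only on the zero solution, so LaSalle's principle gives the first claim.

For constant $\alpha$, the steady state is $\boldsymbol x=\boldsymbol X\alpha$, and there $Q=U\alpha$. Substitution in Eq. (2b) gives the second claim. ∎

The dynamic pitch stiffness

$$
Z(s)=ms^2+\delta s+k_0+\boldsymbol\ell^{\mathrm T}(sI-A)^{-1}\boldsymbol b
$$

is therefore analytic for $\operatorname{Re}s\ge0$, and $Z(0)=k$. Under continuous coupling, the characteristic roots in this half-plane are the zeros of

$$
\Delta_+=Z+K\varrho(1-e^{-s\tau}),\qquad \Delta_-=Z+K(2-\varrho+\varrho e^{-s\tau}). \tag{6}
$$

We use the principle of linearized stability for retarded equations [20]. The equilibrium is exponentially stable if all roots have negative real part, and unstable if one has positive real part. The following form of the argument principle counts the roots.

**Lemma 2.** *Let $\Delta$ be analytic for $\operatorname{Re}s\ge0$ and real on the real axis, and let $\Delta(s)/s^2$ tend to a positive constant as $|s|\to\infty$ in this half-plane. Suppose that, for some $0\le\omega_1<\omega_2$,*

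$$
\operatorname{Re}\Delta(\mathrm i\omega)>0\ \text{ on }[0,\omega_1],\qquad \operatorname{Re}\Delta(\mathrm i\omega)<0\ \text{ on }[\omega_2,\infty).
$$

*If $\operatorname{Im}\Delta(\mathrm i\omega)>0$ on $(\omega_1,\omega_2)$, then $\Delta$ has no zeros with $\operatorname{Re}s\ge0$. If $\operatorname{Im}\Delta(\mathrm i\omega)<0$ there, it has exactly two, both with $\operatorname{Re}s>0$.*

*Proof.* There are no imaginary zeros. As $\omega$ runs from $0$ to $\infty$, the argument of $\Delta(\mathrm i\omega)$ changes by $\Phi=\pi$ in the first case and by $\Phi=-\pi$ in the second. A large semicircle contributes $2\pi$, so the number of zeros is $1-\Phi/\pi$. ∎

### C. Reduction for strong coupling

Set $\sigma=t/\tau$ and $y_\pm(\sigma)=\alpha_\pm(\tau\sigma)$, and let a prime denote $d/d\sigma$. Equations (4) and (5) give

$$
\begin{aligned}
y_+''&=-\kappa\varrho\chi\,[y_+(\sigma)-y_+(\sigma-1)]+f_+,\\
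y_-''&=-\kappa\chi\,[(2-\varrho)y_-(\sigma)+\varrho\,y_-(\sigma-1)]+f_-,
\end{aligned} \tag{7}
$$

where $f_\pm=(f_1\pm f_2)/2$ and

$$
f_i=-\frac{\tau^2}m\big(\delta\dot\alpha_i+\boldsymbol\ell^{\mathrm T}\boldsymbol x_i+k_0\alpha_i+\beta_3\alpha_i^3\big).
$$

In this time scale, the switch has period $p=T/\tau$ and on-time $h=\theta p$. For a fixed design, the unforced system (7) depends on neither $\tau$ nor the airfoil. Constants solve its in-phase equation.

Call a design **admissible** if there are $c_*,C_*>0$, uniform over its interval of $\kappa$, with the following property. Every unforced solution of Eq. (7), started at any time $\sigma_0$ from data $\varphi$, has a limit $y_\infty(\varphi)$ of $y_+$, and

$$
|y_+-y_\infty|+|y_+'|+|y_-|+|y_-'|\le C_*e^{-c_*(\sigma-\sigma_0)}\|\varphi\|. \tag{8}
$$

Here $\|\varphi\|$ is the sum of the supremum norms of the two histories and the moduli of the two initial velocities.

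Let $\nu(s)$ be the value of $y_\infty$ for zero history and unit in-phase velocity at time $s$. This function is bounded, continuous and $p$-periodic. It is constant when $\theta=1$. By Duhamel's formula, the forced solution started at $\sigma=0$ satisfies

$$
|y_+-z|+|y_+'|+|y_-|+|y_-'|\le Y, \tag{9}
$$

where

$$
z=y_\infty(\varphi)+\int_0^\sigma\nu f_+\,ds,\qquad
Y=C_*e^{-c_*\sigma}\|\varphi\|+C_*\int_0^\sigma e^{-c_*(\sigma-s)}\big(|f_+|+|f_-|\big)\,ds .
$$

We call the mean value $\bar\nu$ of $\nu$ the **mobility**. By Eq. (9), it is the average drift velocity of any in-phase solution under the constant forcing $f_+\equiv1$.

The next result shows that only the sign of the mobility matters. Write $g(z)=kz+\beta_3z^3$ for the static restoring moment.

**Proposition 1.** *Suppose that a design is admissible and that $|\bar\nu|$ is bounded away from zero on its interval of $\kappa$. Let $J\subset(0,\infty)$ be compact, and suppose that*

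$$
\bar\nu\,z\,g(z)>0\qquad\text{for }0<|z|\le z_1,\ U\in J. \tag{10}
$$

*Fix $R>0$ and $R_0<z_1$. For all sufficiently small $\tau$, uniformly in $\kappa$ and $U$, AD occurs and all initial states of size at most $R$ with $|\alpha_+(0)|\le R_0$ are attracted to zero. The AD is exponential when $k\ne0$.*

*Proof.* Below, $c$, $C$ and the constants in $O(\cdot)$ are positive and independent of $\tau$, $\kappa$ and $U$. We regard $z$ and $Y$ as functions of $t$. Differential inequalities hold almost everywhere.

*Step 1: basic estimates.* By Lemma 1, the equation $A^{\mathrm T}\Pi+\Pi A=-I$ has a positive definite solution that is continuous in $U$. Define

$$
\boldsymbol e_i=\boldsymbol x_i-\boldsymbol Xz,\qquad E=\sum_{i=1}^2(\boldsymbol e_i^{\mathrm T}\Pi\boldsymbol e_i)^{1/2}.
$$

Initially $E,Y\le C$. We work on the maximal time interval on which

$$
|z|<z_1,\qquad Y<Y(0)+1. \tag{11}
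$$

Step 3 verifies that these bounds hold at $t=0$.

Equation (9) gives $|\alpha_i-z|+\tau|\dot\alpha_i|\le Y$. Lemma 1 and the bounds (11) then give

$$
f_i=-\frac{\tau^2}mg(z)+O(\tau Y+\tau^2E).
$$

The definitions of $z$, $Y$ and $\boldsymbol e_i$ imply

$$
\dot z=\frac{\nu f_+}\tau,\qquad \dot Y=\frac{-c_*Y+C_*(|f_+|+|f_-|)}\tau,\qquad \dot{\boldsymbol e}_i=A\boldsymbol e_i+\boldsymbol b(\alpha_i-z)-\boldsymbol X\dot z .
$$

For small $\tau$, it follows that

$$
\dot z=-\frac\tau m\nu(t/\tau)g(z)+O(Y+\tau E), \tag{12a}
$$
$$
\dot Y\le-\frac c\tau Y+C\tau(E+|g|), \tag{12b}
$$
$$
\dot E\le-cE+C(Y+\tau|g|). \tag{12c}
$$

*Step 2: a decreasing function.* The function $\Theta(\sigma)=\int_0^\sigma(\nu-\bar\nu)\,ds$ is bounded. Set

$$
V=|z|\Big[1+\frac{\tau^2}m\Theta(t/\tau)(k+\beta_3z^2)\Big],
$$

so that $V=|z|(1+O(\tau^2))$. Differentiating $\Theta$ cancels the oscillating part of $\nu$ in Eq. (12a). By Eq. (10),

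$$
\dot V\le-\frac\tau m|\bar\nu||g|+C(Y+\tau E+\tau^3|g|).
$$

This also holds almost everywhere on the set where $z=0$, since $\dot V=0$ and $g=0$ almost everywhere there.

Now let $W=V+\sqrt\tau\,(E+Y)$. Adding the inequalities gives

$$
\dot W\le-(c\tau-C\tau^{3/2})|g|-(c\sqrt\tau-C\tau)E-\Big(\frac c{\sqrt\tau}-C\Big)Y.
$$

For small $\tau$, and with a smaller $c$, we obtain

$$
\dot W\le-c\Big(\tau|g(z)|+\sqrt\tau E+\frac Y{\sqrt\tau}\Big). \tag{13}
$$

*Step 3: the bounds persist.* In the time scale $\sigma$, the in-phase initial data differ from the constant solution $\alpha_+(0)$ by $O(\tau)$. Since $y_\infty$ is a bounded linear functional, $z(0)=\alpha_+(0)+O(\tau)$. Hence Eq. (11) holds initially, and $W(0)\le R_0+C\sqrt\tau$.

Because $W$ decreases, $|z|\le R_0+C\sqrt\tau$ and $\tau E\le C\sqrt\tau$. Equation (12b) then yields $Y\le Y(0)+C\tau^{3/2}$. For small $\tau$, neither bound in Eq. (11) can be reached. The solution therefore exists, and Eq. (13) holds, for all $t\ge0$.

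*Step 4: convergence.* By Eq. (10), $g$ has no zero with $0<|z|\le z_1$. The right side of Eq. (13) is thus bounded away from zero whenever $W$ is, and so $W\to0$. For fixed $\tau$, the function $W$ bounds all the variables $\boldsymbol x_i,\alpha_i,\dot\alpha_i$ up to a constant factor.

For small initial states with merely continuous histories, $W(0)$ is bounded by a constant times their norm, and Steps 1–3 apply again. This proves Lyapunov stability.

If $k\ne0$, then $|g(z)|\ge c_U|z|$ on $|z|\le z_1$ for some $c_U>0$. Equation (13) gives $\dot W\le-c_U'\tau W$ with $c'_U>0$, which is exponential stability. ∎

If $k\ge0$ and $\bar\nu>0$, condition (10) holds for every $z_1$, and we take $R_0=R$. If $k<0$ and $\bar\nu<0$, it holds for every $z_1<\min_J\alpha_D$. To prove Theorem 1(b), it remains to show that all four designs are admissible, with positive mobility in Designs 1–3 and negative mobility in Design 4.

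### D. AD phenomena in the coupled airfoils

#### 1. Results for Case I

We begin with the obstruction shared by Cases I and II. If $U>U_D$, then $\Delta_+(0)=k<0$. Also, $\Delta_+(s)\to+\infty$ along the positive real axis, on which it has no poles. Hence it has a positive zero. This is the odd-number argument of [8], and it proves Theorem 1(a).

Next we explain why both modes must be examined. Airfoils with identical initial states remain identical, so $\alpha_-\equiv0$. By Eq. (4), their motion then depends on $K$ and $\varrho$ only through $K\varrho$. With the initial states of [12], the set of successful $K$ at a given $\varrho$ is therefore exactly the set at $\varrho=1$, divided by $\varrho$. Such simulations do not test anti-phase stability, and it can fail.

**Proposition 2.** *Take the reference airfoil with $U=12$, $\varrho=\theta=1$ and $U\tau=20$. For every $K\in[0.5,1.5]$, the function $\Delta_-$ has two zeros with positive real part, so AD does not occur.*

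This range includes $K=0.8$, the example of AD displayed in [12].

*Proof.* Here $\tau=5/3$. Appendix B establishes

$$
\begin{aligned}
\operatorname{Re}Z(\mathrm i\omega)&>0, && 0\le\omega\le0.8,\\
\operatorname{Im}Z(\mathrm i\omega)&<0.19\,\omega, && 0.8\le\omega\le1.5,\\
\operatorname{Re}Z(\mathrm i\omega)&<1.04-0.832\,\omega^2, && \omega\ge1.5.
\end{aligned} \tag{14}
$$

We have $\Delta_-(\mathrm i\omega)=Z(\mathrm i\omega)+K(1+\cos\omega\tau)-\mathrm iK\sin\omega\tau$. Its real part is positive on $[0,0.8]$.

On $[0.8,1.5]$, we have $K\sin\omega\tau\ge0.5\sin2.5>0.29>0.19\,\omega$, so its imaginary part is negative.

On $[1.5,2.25]$, we have $1+\cos\omega\tau<0.2$, so its real part is less than $1.04-1.872+0.3<0$. For $\omega\ge2.25$, its real part is less than $1.04-4.212+3<0$. Lemma 2 applies with $\omega_1=0.8$ and $\omega_2=1.5$. ∎

#### 2. Results for Case II

For Design 1, the characteristic functions of Eq. (7) are

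$$
D_+(\lambda)=\lambda^2+\frac\kappa4(1-e^{-\lambda}),\qquad D_-(\lambda)=\lambda^2+\frac\kappa4(7+e^{-\lambda}),\qquad 7\le\kappa\le19 .
$$

Equations of this form were charted by Hsu and Bhatt [21]. We check the required facts directly.

The real part of $D_-(\mathrm i\omega)$ lies between $3\kappa/2-\omega^2$ and $2\kappa-\omega^2$. It is therefore positive on $[0,\pi]$ and negative on $[2\pi,\infty)$. The imaginary part is positive on $(\pi,2\pi)$. By Lemma 2, $D_-$ has no zeros with $\operatorname{Re}\lambda\ge0$.

The imaginary part of $D_+(\mathrm i\omega)$ is positive on $(0,\pi)$. The real part is at most $9.5-\omega^2$, which is negative on $[\pi,\infty)$. Lemma 2, with $\omega_1=0$, applies to $D_++\epsilon$ for small $\epsilon>0$. By Hurwitz's theorem, $D_+$ has no zeros with $\operatorname{Re}\lambda>0$. Its only imaginary zero is $\lambda=0$, which is simple because $D_+'(0)=\kappa/4$.

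The zeros with $\operatorname{Re}\lambda\ge-1$ are uniformly bounded and depend continuously on $\kappa$. Hence the nonzero roots stay a uniform distance to the left of the imaginary axis. Shifting the contour in the Laplace inversion formula [20] gives Eq. (8), with the residue at zero supplying $y_\infty$.

Finally, $y_+=4\sigma/\kappa$ solves Eq. (7) with $f_+\equiv1$, so $\bar\nu=4/\kappa\ge4/19$. This proves Theorem 1(b) for Design 1.

In this case, the required delay can also be given explicitly. Write

$$
Z(s)=k+ms^2+sH(s),\qquad B=\sup_{\omega\in\mathbb R}|H(\mathrm i\omega)|<\infty.
$$

**Proposition 3.** *Let $\theta=1$ and $\varrho=1/4$. Exponential AD occurs whenever*

$$
0<k\tau^2\le\frac m{10},\qquad \tau B\le\frac m4,\qquad \frac{10m}{\tau^2}\le K\le\frac{14m}{\tau^2}.
$$

*Proof.* At $\lambda=\mathrm i\omega$ with $\omega\ge0$, the function $\tau^2\Delta_\pm(\lambda/\tau)/m$ is the sum of $D_\pm$, a constant in $(0,0.1]$ and a term of modulus at most $\omega/4$.

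For the in-phase function, the value at zero is positive. The imaginary part is at least $2.5\sin\omega-\omega/4>0$ on $(0,2.8]$. The real part is at most $7.1+\omega/4-\omega^2<0$ for $\omega\ge2.8$.

For the anti-phase function, the real part is at least $15-\omega/4-\omega^2>0$ on $[0,3.6]$. The imaginary part is at least $2.5|\sin\omega|-\omega/4>0$ on $[3.6,5.5]$. The real part is at most $28.1+\omega/4-\omega^2<0$ for $\omega\ge5.5$.

The two sine inequalities follow by concavity from their endpoint values. Lemma 2 completes the proof. ∎

For the reference airfoil, Appendix B gives $B<6$ for all $0<U\le20$. Consequently, the fixed continuous coupling

$$
\varrho=\tfrac14,\qquad \tau=\tfrac1{30},\qquad 7500\le K\le10400
$$

produces exponential AD at every airspeed up to $20$, about twice the uncoupled flutter speed.

#### 3. Results for Case III

We first derive formulas that cover all the intermittent designs. They have $h=0.9$ and $p\in\{2,3\}$, so that $h\le1\le p-h$. During an on-phase, the delayed signal therefore comes from the preceding off-phase, as in act-and-wait control [15]. Define

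$$
\Omega_+^2=\kappa\varrho,\qquad \Omega_-^2=\kappa(2-\varrho),\qquad S_\pm=\Omega_\pm\sin h\Omega_\pm,
$$
$$
\eta=\frac\varrho{2-\varrho},\qquad \Gamma=1-\cos h\Omega_-,\qquad L=p-1+\cos h\Omega_+ .
$$

**Lemma 3.** *Let $h\le1\le p-h$. A design is admissible if, throughout its compact interval of $\kappa$, we have $0<S_+<2$ and*

$$
S_-[(1+\eta)h-1]>2(1+\eta)\Gamma, \tag{15a}
$$
$$
2(1+\eta)\Gamma+S_-[p-(1+\eta)h]>0, \tag{15b}
$$
$$
2(1-\eta^2)\Gamma+S_-[(1+\eta)p-(1-\eta^2)h-2\eta]<4. \tag{15c}
$$

*Its mobility is given by*

$$
p\,\bar\nu=\frac{L^2}{S_+}+\frac{S_+}{\Omega_+^2}-\frac{(p-1)(p-2h)}2. \tag{16}
$$

*Proof.* Let an on-phase begin at $\sigma=0$, after a complete off-phase, with position $y_0$ and velocity $v$.

*In-phase motion.* Take a constant forcing $f$. For $0\le\sigma\le h$,

$$
y_+(\sigma-1)=y_0+v(\sigma-1)+\tfrac12f(\sigma-1)^2 .
$$

The difference $w=y_+(\sigma)-y_+(\sigma-1)$ satisfies

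$$
w''=-\Omega_+^2w,\qquad w(0)=v-f/2,\qquad w'(0)=f .
$$

After the on-phase and the following off-phase, the velocity is

$$
y_+'(p)=v-S_+(v-f/2)+fL. \tag{17}
$$

For $f=0$, each cycle multiplies the velocity by $1-S_+\in(-1,1)$ and changes the position by a fixed multiple of $v$. The position therefore converges geometrically.

For $f=1$, the velocity is periodic when $v=\tfrac12+L/S_+$. The displacement during the on-phase is then

$$
v(h-1)+\tfrac12(h-1)^2+(v-\tfrac12)\cos h\Omega_++S_+/\Omega_+^2 .
$$

The displacement during the off-phase is $v(p-h)-\tfrac12(p-h)^2$. Their sum is the right side of Eq. (16).

*Anti-phase motion.* Without forcing, $y_-(\sigma-1)=y_0+v(\sigma-1)$ during the on-phase. The combination $w=y_-(\sigma)+\eta\,y_-(\sigma-1)$ satisfies

$$
w''=-\Omega_-^2w,\qquad w(0)=(1+\eta)y_0-\eta v,\qquad w'(0)=(1+\eta)v .
$$

One cycle thus multiplies $(y_0,v)^{\mathrm T}$ by

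$$
M=\begin{pmatrix}1&p-h\\0&1\end{pmatrix}
\begin{pmatrix}1-(1+\eta)\Gamma&\eta(\Gamma-h)+(1+\eta)S_-/\Omega_-^2\\-(1+\eta)S_-&1-(1+\eta)\Gamma+\eta S_-\end{pmatrix}.
$$

Using $S_-^2/\Omega_-^2=\Gamma(2-\Gamma)$, we find

$$
\det M=1+2\eta(1+\eta)\Gamma-\eta S_-[(1+\eta)h-1],
$$
$$
\operatorname{tr}M=2-2(1+\eta)\Gamma+S_-[\eta-(1+\eta)(p-h)].
$$

Conditions (15a), (15b) and (15c) are, respectively, $\det M<1$, $1-\operatorname{tr}M+\det M>0$ and $1+\operatorname{tr}M+\det M>0$. They place both eigenvalues of $M$ inside the unit circle.

Every solution completes an off-phase within two periods of its start, with uniformly bounded growth, and the cycle maps apply from then on. Compactness of the interval of $\kappa$ makes the decay uniform. This proves Eq. (8). ∎

In Design 2, we have $\eta=1$, $p=2$ and $\Omega_+=\Omega_-=\sqrt\kappa\in(7.07,7.15)$. Also, $h\Omega_\pm=2\pi+d$ with $0.08<d<0.15$. Therefore

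$$
0<S_+=S_-<1.08,\qquad \frac\Gamma{S_-}=\frac{\tan(d/2)}{\Omega_-}<0.011 .
$$

Conditions (15) read $0.8S_->4\Gamma$, $4\Gamma+0.2S_->0$ and $2S_-<4$, and all three hold. Equation (16) gives

$$
2\bar\nu>\frac{(1+\cos0.15)^2}{1.08}-0.1>3 .
$$

This proves Theorem 1(b) for Design 2.

#### 4. Results for Case IV

Mixing allows the two modes to be tuned separately. In Designs 3 and 4, the in-phase mode performs slightly less than half an oscillation during the on-phase, and the anti-phase mode performs slightly more than a full one. Both designs have $\varrho=9/25$, $\eta=9/41$ and $30\le\kappa\le31$.

For the anti-phase mode, $\Omega_-^2\in[49.2,\,50.84]$. Thus $7.01<\Omega_-<7.14$, and $h\Omega_-=2\pi+d_-$ with $0.02<d_-<0.14$. It follows that

$$
0<S_-<1,\qquad \Gamma<0.01,\qquad \Gamma/S_-<0.011 .
$$

Condition (15a) reads $4S_->100\Gamma$, which holds. Condition (15b) holds because $p>45/41$. For $p\le3$, the bracket in condition (15c) is less than $2.4$, so its left side is less than $2.42$.

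For the in-phase mode, $\Omega_+^2\in[10.8,\,11.16]$. Thus $3.28<\Omega_+<3.35$, and $h\Omega_+=\pi-d_+$ with $0.13<d_+<0.19$. It follows that

$$
0.42<S_+<0.64,\qquad S_+/\Omega_+^2<0.058,\qquad 0<1+\cos h\Omega_+<0.019 .
$$

Both designs are therefore admissible.

In Design 3, we have $p=3$ and $L>1$. Equation (16) gives

$$
3\bar\nu>\frac1{0.64}-1.2>0.36 .
$$

In Design 4, we have $p=2$ and $0<L<0.019$. Equation (16) gives

$$
2\bar\nu<\frac{0.019^2}{0.42}+0.058-0.1<-0.04 .
$$

Proposition 1 now applies to both designs, and **the proof of Theorem 1 is complete.** ∎

In Design 4, a steady moment makes the mean pitch drift in the opposite direction. Beyond divergence, the static moment pushes the pitch away from zero, so the drift carries it back. A stable continuous coupling has mobility $1/(\kappa\varrho)>0$ and cannot do this.

Designs 3 and 4 share the same strength, delay, delayed fraction and on-time. They differ only in the off-time, which is $2.1\tau$ up to divergence and $1.1\tau$ beyond it.

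## IV. Conclusions

We have determined the airspeeds at which the coupling (3) can bring two identical nonlinear airfoils to rest. Continuous coupling can do so exactly up to the divergence speed. Intermittent mixed coupling can do so at every speed, so switching strictly extends the attainable range whenever the divergence speed is finite. The results cover both in-phase and anti-phase disturbances, hold uniformly on compact speed ranges, and give arbitrarily long intervals of coupling strength. The basin of attraction is arbitrarily large up to divergence. Beyond divergence, it extends in mean pitch arbitrarily close to the deflected equilibria.

These guarantees have a cost. The coupling strength grows like $\tau^{-2}$, the guaranteed decay rate is of order $\tau$, and the intermittent designs specify $K$ to within one or two percent. An explicit bound on the delay was obtained only for local stability in Case II. The model also omits stall and actuator limits. Future work could seek the smallest strength that reaches a given airspeed, determine the highest speed attainable in Case I, and decide whether Case III can pass divergence.

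## Appendix A: State equations of the two coupled airfoils

The coefficients in Eq. (2) are

$$
c_0=1+\frac1\mu,\qquad c_1=x_\alpha-\frac{a_h}\mu,\qquad d_0=\frac{c_1}{r_\alpha^2},
$$
$$
d_1=1+\frac{1+8a_h^2}{8\mu r_\alpha^2},\qquad d_2=2\zeta_\alpha+\frac{(\frac12-a_h)U}{\mu r_\alpha^2}.
$$

The mass matrix

$$
\begin{pmatrix}c_0&c_1\\c_1&r_\alpha^2d_1\end{pmatrix}=\begin{pmatrix}1&x_\alpha\\x_\alpha&r_\alpha^2\end{pmatrix}+\frac1\mu\begin{pmatrix}1&-a_h\\-a_h&a_h^2+\frac18\end{pmatrix}
$$

is positive definite. Its determinant is $c_0r_\alpha^2m$, so $m>0$.

Omit the airfoil index, and put $n_1=2\zeta_\xi\overline\omega+U/\mu$ and $n_2=(\tfrac32-a_h)U/\mu$. Define the components of $\boldsymbol x$ by

$$
x_1=c_0\xi+c_1\alpha,\qquad x_2=\dot x_1+n_1\xi+n_2\alpha,\qquad x_{2+j}=q_j-\xi-(\tfrac12-a_h)\alpha .
$$

This change of variables is invertible. Equation (2a) and the lag equations become

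$$
\dot x_1=x_2-n_1\xi-n_2\alpha,\qquad \dot x_{2+j}=U\alpha-\varepsilon_jUq_j,
$$
$$
\dot x_2=-\overline\omega^2\gamma_1\xi-\frac{U^2}\mu\Big(\alpha+2\sum_j\psi_j\varepsilon_jq_j\Big).
$$

Since $\xi$ and $q_j$ are linear in $(\boldsymbol x,\alpha)$, this is the first equation in (5). Subtracting $d_0/c_0$ times Eq. (2a) from Eq. (2b) gives the second.

The four auxiliary variables used in [12] are related to ours by

$$
q_j=\xi+(\tfrac12-a_h)\alpha+[1-(\tfrac12-a_h)\varepsilon_j]w_j-\varepsilon_jw_{j+2}.
$$

The two remaining combinations are stable filters that do not act on the airfoil. They have no effect on the results.

## Appendix B: Coefficients and estimates for the reference airfoil

To the digits shown, $c_0=1.00180$, $d_0=0.58198$, $m=0.83236$ and $\bar c=c_1/c_0=0.29038$. Eliminating plunge from the linearization of Eq. (2) gives

$$
Z(s)=1+ms^2+d_2s-d_0s^2\frac{N(s)}{P(s)},
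$$

where

$$
P=c_0s^2+0.099s+0.9801+\frac{2U}\mu s\,\mathcal C,\qquad \mathcal C=\frac12+\sum_j\frac{\psi_j\varepsilon_jU}{s+\varepsilon_jU},
$$
$$
N=N_0+sN_1,\qquad N_0=\frac{2U^2}\mu\mathcal C-0.9801\,\bar c,\qquad N_1=\frac U\mu\big[1+2(1-\bar c)\mathcal C\big]-0.099\,\bar c .
$$

Write $\mathcal C(\mathrm i\omega)=F-\mathrm iG$ for $\omega\ge0$. Each fraction $\varepsilon_jU/(\mathrm i\omega+\varepsilon_jU)$ lies on the lower half of the circle with diameter $[0,1]$. Therefore

$$
|\mathcal C-\tfrac34|\le\tfrac14,\qquad \tfrac12\le F\le1,\qquad 0\le G\le\tfrac14 .
$$

**Proof of Eq. (14).** At $U=12$, we have $d_2<0.104$ and, to the digits shown,

$$
\operatorname{Re}P=0.9801-1.0018\,\omega^2+0.04324\,\omega G,\qquad \operatorname{Im}P=\omega(0.099+0.04324F),
$$
$$
N=0.51892\,\mathcal C-0.28460+\mathrm i\omega(0.03069\,\mathcal C-0.00713).
$$

*For $0\le\omega\le0.8$,* the bounds on $\mathcal C$ give $|N|<0.27$ and $\operatorname{Re}P>0.33$. Hence

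$$
\operatorname{Re}Z>1-0.64\,(0.833+0.582\cdot0.27/0.33)>0 .
$$

*For $0.8\le\omega\le1.5$,* the function $F$ decreases, so $F\ge F(1.5)>0.8$. The first term of

$$
G=\frac{0.09009\,\omega}{0.546^2+\omega^2}+\frac{1.206\,\omega}{3.6^2+\omega^2}
$$

decreases and the second increases, so $G<0.077+0.119<0.2$. Consequently $\operatorname{Re}N>0.13$, $|\operatorname{Im}N|<0.1$ and $\operatorname{Im}P>0.133\,\omega$.

The number $1/P$ lies on the circle with center $-\mathrm i/(2\operatorname{Im}P)$ and radius $1/(2\operatorname{Im}P)$. It follows that

$$
\operatorname{Im}\frac NP\le\frac{|N|-\operatorname{Re}N}{2\operatorname{Im}P}\le\frac{(\operatorname{Im}N)^2}{4\operatorname{Re}N\,\operatorname{Im}P}<\frac{0.145}\omega .
$$

Thus $\operatorname{Im}Z<(0.104+0.582\cdot0.145)\,\omega<0.19\,\omega$.

*For $\omega\ge1.5$,* we have $\operatorname{Re}P<-0.55\,\omega^2$, $0<\operatorname{Im}P<0.143\,\omega$, $\operatorname{Re}N>-0.026$ and $\operatorname{Im}N<0.024\,\omega$. Hence

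$$
\omega^2\operatorname{Re}\frac NP<\frac{0.026}{0.55}+\frac{0.024\cdot0.143}{0.55^2}<0.06 ,
$$

which gives $\operatorname{Re}Z<1.04-0.832\,\omega^2$. ∎

**Proof that $B<6$ for $0<U\le20$.** Here $H=d_2-d_0sN/P$ and $d_2<0.133$. Put $\Lambda=0.099+U/555<1$.

Since $\operatorname{Im}P\ge\Lambda\omega$, we have $|\omega/P|\le1/\Lambda$. For $\omega\ge2$, we also have $\operatorname{Re}P\le-\omega^2/2$. Together these give $|\omega^2/P|\le2/\Lambda$ for all $\omega\ge0$.

The disc containing $\mathcal C$ gives

$$
|N_0|\le\max\{0.285,\ 2U^2/555-0.284\},\qquad |N_1|<0.059 .
$$

With the first entry of the maximum, $(|N_0|+2|N_1|)/\Lambda<4.1$. With the second entry, the resulting bound increases with $U$ and is less than $9.5$ at $U=20$. Therefore $B<0.133+0.582\cdot9.5<6$. ∎
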